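\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\lead}{\operatorname{lead}}

\begin{document}
\title{Shortest Disjoint Paths on Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shortest disjoint paths problem asks for vertex-disjoint paths of minimum total length between $k$ given pairs of terminals. On directed planar graphs, deciding whether the paths exist is fixed-parameter tractable in $k$. We show that minimizing their length is W[1]-hard. This holds even with unit lengths, maximum degree three and all terminals on the outer face, a case that is fixed-parameter tractable on undirected graphs. We also locate the point at which the arrangement of the terminals makes the problem hard. If the pairs form one or two nested bundles on the outer face, it is solvable in polynomial time for arbitrary $k$. With three bundles, it is W[1]-hard.
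\end{abstract}

\section{Introduction}

Routing problems often become easier in the plane, because one path confines the others to its two sides. For disjoint paths in directed graphs, planarity turns a problem that is NP-complete for two pairs into one that is fixed-parameter tractable (FPT). In this paper, we ask whether this remains true when the paths must also be short. The Shortest Disjoint Paths problem (SDP), also called Min-Sum Disjoint Paths, is the following:

\medskip
\textbf{Input}: A directed graph $G$ with positive integer arc lengths $\ell$, and $2k$ distinct terminals $s_1,t_1,\dots,s_k,t_k$.

\textbf{Output}: Vertex-disjoint directed paths $P_1,\dots,P_k$, with $P_i$ running from $s_i$ to $t_i$, that minimize $\sum_i \ell(P_i)$, if such paths exist.
\medskip

Hardness statements refer to deciding whether the optimum is at most a given number.

A \emph{one-face instance} is drawn without crossings in a disk and meets the boundary circle exactly in the terminals. It has \emph{$p$ bundles} if the circle can be divided into $p$ intervals so that the terminals in each interval read $a_1,\dots,a_m,b_m,\dots,b_1$, where every $\{a_i,b_i\}$ is a terminal pair. Either member of a pair may be its source. An instance with two bundles also has one bundle, as one sees by reading the circle from the middle of either interval.

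\subsection{Prior work}

Finding two disjoint paths in a directed graph is NP-complete \cite{FHW}. For directed planar graphs, Schrijver \cite{Sch} gave a polynomial-time algorithm for each fixed $k$. Cygan, Marx, Pilipczuk and Pilipczuk \cite{CMPP} then gave an FPT algorithm. Neither algorithm minimizes length.

Colin de Verdi\`ere and Schrijver \cite{CS} solved SDP on directed planar graphs with all sources on one face and all sinks on another. They asked about terminals in arbitrary order on a single face. Kobayashi and Sommer \cite{KS} treated further cases with two or three pairs. Datta, Iyer, Kulkarni and Mukherjee \cite{DIKM} gave an FPT algorithm for \emph{undirected} one-face instances with polynomially bounded lengths. On general undirected graphs, Bj\"orklund and Husfeldt \cite{BH} gave a randomized algorithm for $k=2$, and Zhao and Xiao \cite{ZX} recently obtained polynomial time for every fixed $k$. The variant in which each path must itself be a shortest path is FPT on undirected planar graphs \cite{PSW}.

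The closest lower bounds allow the paths to cross. Chitnis \cite{Chi} proved W[1]-hardness of \emph{arc}-disjoint paths on planar acyclic digraphs. Chitnis, Thomas and Wirth \cite{CTW} proved it for vertex-disjoint shortest paths on \emph{1-planar} graphs. To our knowledge, it was open whether SDP is FPT on directed planar graphs, with or without the one-face restriction.

\subsection{Our contributions}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
Planar instances & Undirected & Directed\\ \hline
Feasibility only & FPT & FPT \cite{CMPP}\\ \hline
SDP, at most two bundles & Polynomial (min-cost flow) & \textbf{Polynomial}\\ \hline
SDP, three bundles & FPT \cite{DIKM} & \textbf{W[1]-hard}\\ \hline
SDP, one face, unit lengths & FPT \cite{DIKM} & \textbf{W[1]-hard}\\ \hline
\end{tabular}
\caption{Complexity with parameter $k$. Bold entries are proved here. The results of \cite{DIKM} assume polynomially bounded lengths.}
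\end{table}

We answer this question negatively, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$.

\begin{theorem}\label{main}
SDP on directed planar graphs is W[1]-hard with parameter $k$. This holds even for one-face instances with unit lengths in which every vertex is incident with at most three arcs.
\end{theorem}

The next two theorems determine how many bundles are needed for hardness.

\begin{theorem}\label{easy}
SDP on one-face instances with at most two bundles is solvable in polynomial time, with $k$ part of the input.
\end{theorem}

\begin{theorem}\label{three}
SDP on one-face instances with three bundles is W[1]-hard with parameter $k$, when lengths are given in binary.
\end{theorem}

Our reductions store a variable in a path's choice among many parallel tracks. Two kinds of crossing have to be removed. The first occurs between routes of different paths. We place a single vertex there and assign lengths with a sweep line, which makes turning at that vertex too expensive. The second occurs between wires that carry variables. We replace it by a single variable that holds both values at different magnitudes. One-vertex crossings, sweep-line costs and the separation of crossing signals by magnitude were used by Pan and Schild \cite{PS} for a planar flow problem. Here the second kind of crossing creates unwanted cost terms, and we cancel them by drawing a wire as a spiral.

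Section \ref{prelim} introduces the intermediate optimization problem. Section \ref{alg} proves Theorem \ref{easy}. Section \ref{reduce} translates the intermediate problem into SDP. Sections \ref{unit} and \ref{spiral} prove Theorems \ref{main} and \ref{three}, and Section \ref{end} lists open problems.

\section{Preliminaries}\label{prelim}

\subsection{Constraint satisfaction on grids}

Let $D_N=\{-N,\dots,N\}$. We reduce from the following problem, which we call Grid CSP.

\medskip
\textbf{Input}: A $\kappa\times\kappa$ grid graph and, for each edge $uv$, the table of a function $g_{uv}:D_N^2\to\{0,1\}$.

\textbf{Output}: Whether there are values $x_v\in D_N$ with $\sum_{uv}g_{uv}(x_u,x_v)=0$.
\medskip

Grid CSP is W[1]-hard with parameter $\kappa$, because it contains Grid Tiling \cite{Marx}: a value indexes a tile allowed in its cell, and $g_{uv}$ detects a mismatch.

\subsection{Signed instances}

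The \emph{mixed differences} of a function $h$ of two integer variables are the numbers
\[
h(y,z)-h(y-1,z)-h(y,z-1)+h(y-1,z-1).
\]
The function is \emph{submodular} if all of them are nonpositive, and \emph{supermodular} if all are nonnegative. Negating one argument exchanges these properties, and negating both preserves them. The mixed differences of a $\{0,1\}$-valued function lie in $[-2,2]$.

A \emph{signed instance} consists of a plane multigraph $\Gamma$ without loops, a variable $x_v\in D_{N_v}$ for each vertex, and a sign $\sigma(e)=\pm1$ and an integer cost function $h_e$ for each edge. Each cost must be \emph{admissible}, meaning that
\[
(y,z)\longmapsto h_e(y,\sigma(e)z)
\]
is submodular. The objective is to minimize $\sum_{e=uv}h_e(x_u,x_v)$.

The sign of a walk is the product of its edge signs. A face is \emph{odd} if its boundary walk is negative. In a connected plane graph, a cycle is negative exactly when it encloses an odd number of odd faces.

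\emph{Switching} at $v$ replaces $x_v$ by $-x_v$ and flips the signs of the edges at $v$. It preserves admissibility and the optimum. Two signings that agree on all cycles differ by switchings: first switch until they agree on a spanning forest, after which they agree everywhere.

\section{A polynomial-time algorithm for one bundle}\label{alg}

We describe a solution by labelling faces, as in \cite{Sch}. With one bundle, all conditions on the labels are implications, so a minimum cut finds the best labelling.

By adding pendant arcs, we may assume that the terminals have degree one. Let their cyclic order be $a_1,\dots,a_k,b_k,\dots,b_1$. They divide the circle into \emph{gaps}. The gap between $b_1$ and $a_1$ has level $0$, and the gap between $a_k$ and $b_k$ has level $k$. For $0<j<k$, the gaps between $a_j,a_{j+1}$ and between $b_j,b_{j+1}$ have level $j$. The faces considered below are those inside the disk.

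The positions of $s_i$ and $t_i$ determine whether the gap of level $k$ is to the left or to the right of an $s_i$--$t_i$ path. Call this the \emph{inner side} for $i$. Sets of faces $X_1\supseteq\dots\supseteq X_k$ are \emph{valid} if the following conditions hold.

\begin{enumerate}
\item A face bordering a gap of level $j$ belongs to $X_i$ if and only if $j\ge i$.
\item If faces $f,f'$ share a vertex and $f\in X_{i+1}$, then $f'\in X_i$.
\item If an arc has a face of $X_i$ on exactly one side, that side is the inner side for $i$.
\end{enumerate}

Let $\partial X_i$ be the set of arcs with a face of $X_i$ on exactly one side.

\begin{proposition}
The optimum of SDP equals the minimum of $\sum_i\ell(\partial X_i)$ over valid sets.
\end{proposition}

\begin{proof}
Given disjoint paths, let $X_i$ consist of the faces on the inner side of $P_i$. These sets are valid, and $\partial X_i=P_i$.

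Conversely, consider valid sets. By condition 3, the arcs of $\partial X_i$ alternately enter and leave any nonterminal vertex. By condition 1, the only pendant terminal arcs in $\partial X_i$ are those of $s_i$ and $t_i$. Hence $\partial X_i$ contains an $s_i$--$t_i$ path. If a vertex met both $\partial X_i$ and $\partial X_j$ with $i<j$, it would lie on a face in $X_j\subseteq X_{i+1}$ and on a face outside $X_i$. Condition 2 excludes this, so the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easy}]
Build a network with a node $(f,i)$ for every face $f$ and index $i$. Putting this node on the source side means that $f\in X_i$. Condition 1 fixes the sides of some nodes. Nesting and conditions 2 and 3 are implications between two memberships, which we enforce with infinite capacities. For each $i$ and each arc $a$, with $f$ on its inner side and $f'$ on its other side, add an arc of capacity $\ell(a)$ from $(f,i)$ to $(f',i)$. Finite cuts correspond to valid sets and have capacity $\sum_i\ell(\partial X_i)$.
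\end{proof}

\section{A reduction from signed instances to shortest disjoint paths}\label{reduce}

Both hardness proofs use the following theorem. Its size measure $S$ is the total number of entries in the cost tables.

\begin{theorem}\label{translate}
Consider a signed instance on a connected graph $\Gamma$ with at most $q\ge1$ odd bounded faces. One can construct a one-face SDP instance with $q+2$ bundles whose optimum differs from that of the signed instance by a known constant.

The number of terminal pairs depends only on the signed graph. For a computable function $f$, the construction takes $f(\Gamma)$ times polynomial time. If all costs have absolute value at most $C$, all arc lengths are at most $f(\Gamma)(S+C)^{O(1)}$.
\end{theorem}

We first move the instance to a mesh and then replace the rows of the mesh by paths.

\subsection{The mesh}

Let $R$ be a plane tree with unit edges, $q$ vertices of degree three, called \emph{branch points}, and $q+2$ leaves. A walk around $R$ splits at the leaves into directed leaf-to-leaf paths $Q_1,\dots,Q_{q+2}$. Each edge lies on two of these paths, in opposite directions.

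For each $i$, glue the strip $Q_i\times[0,1]$ to $R$ along $Q_i\times\{0\}$. The result is a closed disk $\Sigma$ with a natural projection to $R$. We call the $Q_i$ direction \emph{horizontal}.

For a positive integer $t$, divide every strip into squares of side $1/t$, called \emph{sites}. Each strip has $t$ \emph{rows}. The graph $M_t$ has the sites as vertices. Two sites sharing a vertical side are joined by a \emph{row edge}. Two sharing a horizontal side, possibly on $R$, are joined by a \emph{facing edge}.

Give row edges sign $+1$ and facing edges sign $-1$. Around a branch point, $M_t$ has a hexagonal face with three facing edges. Every other bounded face is a quadrilateral with two facing edges. A cycle of $M_t$ is therefore negative exactly when it encloses an odd number of branch points.

A \emph{mesh instance} consists of disjoint intervals of consecutive sites in the rows, called \emph{segments}. Each segment has a variable with domain of the form $D_N$. Some facing edges between segments carry supermodular integer costs, whose sum is to be minimized.

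\begin{proposition}\label{mesh}
The signed instance of Theorem \ref{translate} can be converted into a mesh instance with the same optimum. The value of $t$ depends only on the signed graph.
\end{proposition}

\begin{proof}
Draw $\Gamma$ polygonally in the interior of $\Sigma$. Place one branch point in each odd bounded face and any remaining branch points in the outer face. Let every edge contain a short vertical piece.

For large $t$, this drawing can be traced in $M_t$: expand each vertex into a small tree of maximum degree three, and approximate the resulting edges by internally disjoint lattice paths. The path tracing an edge $e$ of $\Gamma$ contains a facing edge, which we call the \emph{link} of $e$. Removing the links leaves one tree $T_v$ for every vertex $v$. Every cycle of $\Gamma$ becomes a cycle enclosing the same branch points, so its sign is unchanged.

Compare the signs inherited from $M_t$ with the signing that is $+1$ on the trees and $\sigma(e)$ on the link of $e$. They agree on all cycles. Hence there are signs $\epsilon(p)=\pm1$ on the sites of the trees such that
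\[
\epsilon(p)\epsilon(p')=
\begin{cases}
1 & \text{if $pp'$ is a row edge of a tree,}\\
-1 & \text{if $pp'$ is a facing edge of a tree,}\\
-\sigma(e) & \text{if $pp'$ is the link of $e$.}
\end{cases}
\]
Trees, links and signs satisfying these equations can be found by exhaustive search over $t$.

The segments are the components formed by the row edges of each $T_v$, including single sites. They receive the domain of $x_v$. The variable at a site $p$ is intended to equal $\epsilon(p)x_v$. Put the cost $h_e(\epsilon(p)y,\epsilon(p')z)$ on the link $pp'$ of $e$. It is supermodular because $h_e$ is admissible and $\epsilon(p)\epsilon(p')=-\sigma(e)$. On each facing edge of a tree, put the supermodular cost $\Lambda(y+z)^2$, where
\[
\Lambda=1+2\sum_e\max|h_e|.
\]
These squares all vanish in an optimal assignment. The assignments in which they vanish are exactly those of the intended form, and their costs equal the corresponding costs in the signed instance.
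\end{proof}

\subsection{The paths}

We now turn a mesh instance into a directed plane graph. Every curve in the construction projects strictly monotonically to $R$. Some curves carry a nonnegative \emph{toll}, which will be added to the length of their first arc.

\begin{enumerate}
\item Divide each row into three horizontal \emph{lanes}: a \emph{main lane} in the middle and two \emph{side lanes}. Direct the lanes of each strip alternately, with the bottom lane following $Q_i$. Adjacent lanes then run in opposite directions, also across $R$. Give each lane a source and a sink at its ends, joined by its center line.

\item Along a segment with domain $D_N$, split the line of the main lane into $2N+1$ parallel \emph{tracks}, and rejoin them before the segment ends. Number the tracks $-N,\dots,N$ from right to left, as seen in the direction of travel.

\item Consider a facing edge with cost $h(y,z)$. Its two main lanes run in opposite directions. Thus each has the other on its left, or each has the other on its right. In the second case, negate both $y$ and $z$ for the purposes of this step. We may then assume that the track numbers of each lane increase toward the other lane.

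Let $y_0,z_0$ be the least values in the two domains. Summing mixed differences gives
\begin{equation}\label{steps}
h(y,z)=h(y,z_0)+h(y_0,z)-h(y_0,z_0)
+\sum_{a>y_0}\sum_{b>z_0}c_{ab}\,[y\ge a]\,[z\ge b],
\end{equation}
with all $c_{ab}\ge0$. Here $[\,\cdot\,]$ denotes an indicator.

For each $(a,b)$, reserve a short interval along the common side of the two sites, where both sets of tracks are present. Choose all reserved intervals to have disjoint projections to $R$, avoiding its vertices. Over this interval, split each of the two intervening side lanes into three routes and rejoin them:
\begin{itemize}
\item The \emph{inner route} dips into the adjacent main lane and returns. In the first main lane it crosses exactly the tracks numbered at least $a$. In the second it crosses exactly those numbered at least $b$.
\item The \emph{straight route} crosses nothing and has toll $c_{ab}$.
\item The \emph{outer route} crosses the outer route of the other side lane twice, and crosses nothing else.
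\end{itemize}

\item For each segment, collect the terms from all expansions \eqref{steps} that depend only on its variable. Add a constant to make their sum nonnegative, and use its values as the tolls of the tracks.

\item Put a vertex at every crossing. Subdivide $R$ at the projections of all vertices, and call the resulting edges \emph{pieces}. Let $B$ exceed the sum of all tolls by one. An arc whose projection covers $j$ pieces receives length $Bj$, plus its toll if it has one.
\end{enumerate}

The graph is drawn in $\Sigma$, and its terminals lie on the boundary. There are $3t(q+2)$ pairs, and those of each strip form a bundle. Let $L$ be $B$ times the sum, over all lanes, of the number of pieces under the lane.

\begin{proposition}\label{lanes}
In an optimal solution, each path uses only the tracks and routes of its own lane.
\end{proposition}

\begin{proof}
Choosing arbitrary tracks and all straight routes gives a solution of length less than $L+B$.

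In any solution, a path for a lane over $Q_i$ projects to a walk between the ends of $Q_i$. Since $R$ is a tree, this walk traverses every piece of $Q_i$. If it ever reverses direction, it traverses at least two additional pieces. The solution would then have length at least $L+2B$. Hence no path in an optimal solution reverses direction.

Curves of different lanes meet only at the crossings of step 3. The two curves at such a crossing run in opposite directions over the same edge of $R$. Changing from one to the other would reverse direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{translate}]
Apply Proposition \ref{mesh} and the construction above. By Proposition \ref{lanes}, an optimal solution chooses one track in each segment, and its length is $L$ plus the tolls paid. Fix the track choices. The side routes in different reserved intervals can then be chosen independently.

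Consider the interval for $(a,b)$. If $y<a$, the first side path can take its inner route and the second its outer route, paying nothing. The case $z<b$ is symmetric. If $y\ge a$ and $z\ge b$, both inner routes are blocked. The two outer routes cannot both be used, so one path must go straight, while the other can take its outer route. The minimum toll is therefore $c_{ab}[y\ge a][z\ge b]$.

By \eqref{steps}, the minimum length for the given tracks equals the mesh objective plus a known constant. The number of tracks, routes and crossings is polynomial in $S$ and the size of the mesh. The tolls are polynomial in these quantities and $C$, which gives the stated bounds.
\end{proof}

\section{W[1]-hardness with unit lengths on one face}\label{unit}

\begin{proof}[Proof of Theorem \ref{main}]
Start with an instance of Grid CSP. Replace each edge $uv$ by two parallel edges. The first has sign $+1$ and cost
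\[
g_{uv}(x_u,x_v)-2x_ux_v,
\]
and the second has sign $-1$ and cost $2x_ux_v$. Both costs are admissible, and their sum is $g_{uv}$. This gives a signed instance with the same objective and with costs of absolute value $O(N^2)$. Its signed graph depends only on $\kappa$.

Theorem \ref{translate} produces an equivalent one-face instance. Its number of pairs depends only on $\kappa$, and its size and lengths are at most $f(\kappa)N^{O(1)}$.

It remains to reduce the degrees and lengths. At every nonterminal vertex, the incoming arcs are consecutive in the cyclic order. Indeed, the vertex is a split, a join or a crossing of two directed curves. Replace it by a binary in-tree and a binary out-tree, with one arc between their roots. This preserves planarity and still admits only one path.

Give the new arcs length one. Multiply each old length by $2m+2$, where $m$ is the old number of arcs. From each old arc, subtract the number of new arcs that it forces in the out-tree at its tail and in the in-tree at its head, including the root arc at its head. Lengths remain positive, and every solution is scaled by $2m+2$. Finally, subdivide the arcs into unit arcs. The size is still $f(\kappa)N^{O(1)}$, for a larger $f$.
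\end{proof}

\section{W[1]-hardness with three bundles}\label{spiral}

The preceding reduction uses an odd face for every constraint. To obtain three bundles, we need hard signed instances with only one odd bounded face. Few odd faces can make a planar problem easy: Fiorini, Kober and McFarland \cite{FKM} solve maximum weight independent set in polynomial time on planar graphs with a bounded number of odd faces. We show that variables with large domains behave differently.

We draw graphs on a cylinder with angular coordinate $\theta$ and height $r$. We require a cycle to be negative exactly when it winds around the cylinder. When a connected graph of this kind is redrawn in the plane, only the central face and the outer face can be odd.

There are two kinds of variable. A \emph{small} variable takes values in $D_N$. A \emph{large} variable takes the values
\[
z=(2N+1)z'+z'',\qquad z',z''\in D_N,
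\]
which also form an interval symmetric about zero. Define $\lead(z)=z'$ for a large variable and $\lead(y)=y$ for a small one. In both cases $\lead$ is nondecreasing and odd.

There are also two kinds of edge. A \emph{tie} $uv$ is the hard constraint $\lead(u)=\sigma(uv)\lead(v)$. A \emph{cost edge} carries an admissible cost. An instance is \emph{normal} if its cost edges form vertex-disjoint paths. It \emph{represents} a function $\Phi(x_1,\dots,x_j)$ of some small variables if, for every assignment to them, $\Phi$ is the minimum cost of an extension satisfying the ties.

\begin{lemma}\label{add}
Suppose that a normal instance represents $\Phi(x_1,\dots,x_j)$, and let $g_1,\dots,g_j:D_N^2\to\{0,1\}$. One can construct a connected normal instance that represents
\[
\Phi(x_1,\dots,x_j)+\sum_{i=1}^j g_i(x,x_i),
\]
where $x$ is a new small variable. Its graph depends only on the old graph. The bit length of its costs grows by $O(\log N)$ plus a term depending only on that graph.
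\end{lemma}

We carry $x$ along a spiral that passes on both sides of every old variable. Consecutive turns carry opposite signs, and this lets us cancel unwanted costs. The construction is as follows.

\begin{enumerate}
\item Redraw the instance so that its cost paths are horizontal segments of total angular length less than $2\pi$. Draw the ties as polygonal lines without horizontal pieces.

Choose a generic vertical line as the \emph{seam} $\theta=0$. By switching, assume that an edge is negative exactly when it crosses the seam an odd number of times. All new edges will receive signs by this rule. We undo the switchings at the end.

Put a new small variable at every bend of a tie, splitting it into straight ties. From now on, these variables also count as old.

\item At each old variable draw two short segments, called \emph{stubs}, one going up and one going down. They meet nothing else. Set
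\[
\psi(\theta,r)=r/\delta-\theta/(2\pi)+c,\qquad 0<\theta<2\pi.
\]
The points where $\psi$ is an integer join across the seam into a spiral. We use a finite part of it that spans the height of the drawing.

Choose $\delta>0$ so small that $\psi$, continued across the seam, is strictly monotone and changes by more than one along every tie and stub. Choose $c$ so that the spiral misses all old variables and cost paths. This is possible because the excluded values of $c$ have measure less than one modulo one. A generic choice also keeps the crossings off the seam. Truncate each stub where it first meets the spiral.

\item Put a small variable at the end of each stub and a large variable wherever the spiral crosses a tie. Join consecutive variables on the spiral by ties. These ties say exactly that
\begin{equation}\label{spiralvalue}
\lead(z)=(-1)^{\psi(z)}x
\end{equation}
for one common value $x\in D_N$ and all variables $z$ on the spiral. One stub end, switched at the end if necessary, serves as the new variable $x$.

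\item Replace each old tie $uv$ by a path
\[
u,\ y_0,\ z_1,\ y_1,\ \dots,\ z_m,\ y_m,\ v.
\]
Here the $z_i$ are its crossings with the spiral and the $y_i$ are new small variables. The edges $uy_0$ and $y_mv$ are ties, and the others are cost edges. Subdivide each stub $uw$ by a small variable $y$, making $uy$ a tie and $yw$ a cost edge.
\end{enumerate}

The old cost edges keep their costs. The new graph is connected, and its cost edges form disjoint paths.

\begin{proposition}\label{types}
Let $u$ be a point off the spiral and the seam. Follow a curve from $u$, with $\psi$ monotone when continued across the seam, to its first point $z$ on the spiral. Let $s$ be the sign of this curve. Then $s(-1)^{\psi(z)}$ equals $(-1)^{\lceil\psi(u)\rceil}$ if $\psi$ increases, and has the opposite sign if $\psi$ decreases.
\end{proposition}

\begin{proof}
The continued value of $\psi$ at $z$ is $\lceil\psi(u)\rceil$ or $\lfloor\psi(u)\rfloor$, respectively. Each seam crossing changes its difference from the stated value of $\psi$ by one, and also flips $s$.
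\end{proof}

\begin{proof}[Proof of Lemma \ref{add}]
It remains to assign the new costs. Let $F$ be the old objective. Choose $\Lambda$ larger than twice the sum of the maximum absolute values of its edge costs, and set $K=4N\Lambda$.

On a new cost edge of sign $s$ between a small variable $y$ and a large variable $z$, put
\begin{equation}\label{crosscost}
\Lambda(y-sz'')^2-Ks\,yz'.
\end{equation}
To check admissibility, substitute $sz$ for $z$, which removes $s$. When $z$ increases by one, the pair $(z',z'')$ changes by $(0,1)$ or by $(1,-2N)$. The mixed difference is $-2\Lambda$ in the first case and $4N\Lambda-K=0$ in the second. Thus \eqref{crosscost} is admissible.

Consider any assignment satisfying the new ties. By \eqref{spiralvalue}, the last term of \eqref{crosscost} equals $-Ks(-1)^{\psi(z)}xy$. At a variable $y_i$ with $0<i<m$, one edge goes up to the spiral and the other goes down. By Proposition \ref{types}, their two terms cancel. Each remaining term involves a variable $y_0$ or $y_m$ tied to an old variable $u$. The terms belonging to $u$ sum to
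\[
c_u\,x\lead(u)
\]
for a known integer $c_u$.

On the two cost edges $yw$ of the stubs at $u$, put the costs $-K_1s\,yw$ and $-K_2s\,yw$, where $s$ is the sign of the respective edge. By Proposition \ref{types}, applied to the whole stubs, their sum is
\[
\pm(K_1-K_2)\,x\lead(u),
\]
with a known sign. Choose $K_1,K_2\in[2,\,2+|c_u|]$ so that this cancels $c_u x\lead(u)$.

If $u=x_i$, the ties give $w=\pm x$ and $y=\pm x_i$ on either stub, again with known signs. Add $g_i(x,x_i)$, expressed in $w$ and $y$, to the cost on one of these stubs. The stub costs are admissible because $K_1,K_2\ge2$.

On assignments satisfying the new ties, the total cost is therefore exactly
\[
F+\sum_i g_i(x,x_i)+\Lambda\sum(y-sz'')^2.
\]
If all the squares vanish, the old ties hold, since signs multiply along each replacement path. Conversely, any assignment satisfying the old ties extends, for every $x$, to one in which all the squares vanish. Such an old assignment exists for every choice of $x_1,\dots,x_j$. By the choice of $\Lambda$, a nonzero square costs more than any possible saving in $F$. The new instance thus represents the required function.

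The drawing does not depend on $N$ or on the costs. The new costs are bounded by the old bound times a polynomial in $N$ and the size of the new graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Number the variables of a Grid CSP instance $x_1,\dots,x_{\kappa^2}$. Begin with the single variable $x_1$, which represents the zero function. Add the other variables one at a time with Lemma \ref{add}, using the zero function for nonadjacent pairs. The result represents the Grid CSP objective. Its graph depends only on $\kappa$, every domain has at most $(2N+1)^2$ elements, and the costs have at most $f(\kappa)\log(N+2)$ bits.

Replace each tie $uv$ by the cost
\[
\Lambda'\bigl(\lead(u)-\sigma(uv)\lead(v)\bigr)^2,
\]
where $\Lambda'$ exceeds twice the sum of the maximum absolute values of the other costs. This cost is admissible because $\lead$ is nondecreasing and odd. The optimum does not change.

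We now have a connected signed instance with at most one odd bounded face. Theorem \ref{translate}, with $q=1$, turns it into an SDP instance with three bundles. Its number of pairs depends only on $\kappa$, and the whole construction takes time $f(\kappa)N^{O(1)}$ for a computable $f$.
\end{proof}

\section{Conclusion and open problems}\label{end}

Unless $\mathrm{FPT}=\mathrm{W}[1]$, the fixed-parameter algorithm for disjoint paths on directed planar graphs cannot be extended to minimize total length. Likewise, the fixed-parameter algorithm for undirected one-face instances cannot be extended to directed graphs. For terminals arranged in bundles, the problem changes from polynomial to W[1]-hard between two and three bundles.

Our results do not exclude an algorithm with running time $n^{f(k)}$. In particular, we do not settle whether SDP on directed planar graphs is polynomial for every fixed $k$. The proof of Theorem \ref{three} uses lengths as large as $N^{\Theta(\kappa^2)}$, and we do not know whether three bundles remain hard with unit lengths. Finally, our gadgets rely on neighboring paths that run in opposite directions, so they say nothing about acyclic planar graphs.

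\end{document}
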